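\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Sorted}{\mathsf{Sorted}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\title{An Entropy Proof of Sorting in Fixed-Magnetization\\
Spin Systems at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

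\begin{abstract}
When a lattice spin system is cooled while the number of spins of each type is held fixed, the types are expected to separate. Calvert, Oh, and Randall proved this for the Generalized Potts Model on the triangular lattice, in which every pair of types has its own interaction cost. They showed that a typical low-temperature configuration splits into nearly monochromatic regions whose boundary has nearly the least possible cost. Because the model has no symmetry between types, their proof goes through Pirogov--Sinai theory, with truncated contour weights, a magnetic field tuned to phase coexistence, and cluster expansions for two derivatives of the free energy.

We give a short proof of the same theorem that uses none of these tools. Shearer's entropy inequality shows that the best free energy of a nearly monochromatic region depends on its shape only through a small boundary term. A linear programming argument then shows that prescribing the number of spins of each type exactly, rather than on average, costs only another small boundary term. The proof takes place on one finite torus, has explicit constants, and gives a threshold for the size of the torus that does not depend on the temperature.
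\end{abstract}

\section{Introduction}

A spin system assigns one of finitely many states to each vertex of a graph, and weights each assignment by how well neighboring states fit together. The Ising model has two states, and gives weight $e^{-\beta k}$ to an assignment with $k$ disagreeing edges, where $\beta$ is the inverse temperature. On a planar lattice with $\beta$ large, one state takes over most of the vertices. If the number of vertices in each state is prescribed, then neither state can take over, and the two separate along an interface. This is the \emph{fixed-magnetization} setting.

Prescribed counts are natural whenever spins represent objects that can move but cannot change type. In programmable matter the objects are particles or robots, whose local rules are designed to have a Gibbs distribution as their equilibrium \cite{CDRR16,CDGRR19}. In computational biology, related models describe how cells sort themselves by strength of adhesion \cite{GG92}. In both cases one wants to know what a typical configuration looks like. Calvert, Oh, and Randall \cite{COR24} answered this question for a broad class of models, and our purpose is to give an elementary proof of their theorem.

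\subsection{Generalized Potts Models}

Let $\Lambda^L$ be the $L\times L$ triangular lattice with periodic boundary conditions. Its vertex set is $V=(\Z/L\Z)^2$, of size $N=L^2$, and two vertices are adjacent when they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. A \emph{cost matrix} on $q$ colors is a symmetric matrix $A\in\R^{q\times q}$ that vanishes on the diagonal and is positive elsewhere. We write $A_{\min}$ and $A_{\max}$ for its extreme off-diagonal entries. The Generalized Potts Model (GPM) gives a coloring $\sigma\colon V\to[q]$ the energy
\[
H(\sigma)=\sum_{xy\in E(\Lambda^L)}A(\sigma(x),\sigma(y)).
\]
Particular cost matrices yield the Ising, Potts, clock, and Blume--Capel models.

Fix a vector $\brho$ of $q$ positive densities with sum $1$ and least entry $\rho_{\min}$. Put $n_i=\lfloor\rho_iN\rfloor$ for $i<q$ and $n_q=N-\sum_{i<q}n_i$, and let $\Omega_\brho$ be the set of colorings that use each color $i$ exactly $n_i$ times. The fixed-magnetization GPM is the distribution on $\Omega_\brho$ given by
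\[
\pi_{\Lambda^L,\beta,\brho}(\sigma)=\frac{e^{-\beta H(\sigma)}}{Z(\Omega_\brho)},
\qquad\text{where}\qquad
Z(\cE)=\sum_{\sigma\in\cE}e^{-\beta H(\sigma)}.
\]

For the planar Ising model, the study of phase separation goes back to Minlos and Sinai \cite{MS67}, and Dobrushin, Koteck\'y, and Shlosman \cite{DKS92} determined the shape of the interface; see \cite{BIV00} for a survey. Coarser geometric statements, with more combinatorial proofs, have been obtained for binary mixtures \cite{MRS11} and for self-organizing particle systems \cite{CDGRR19,KOR22}.

A general cost matrix is harder to handle because no symmetry exchanges the colors. A region of mostly color $i$ contains a positive density of small defects. Their contribution to the logarithm of the partition function is proportional to the volume, with a coefficient that depends on $i$. For large $L$, any mismatch between such terms swamps a boundary energy of order $\beta L$. The standard remedy is Pirogov--Sinai theory \cite{PS75,FV17}, which computes the volume terms as convergent series. This is the route taken in \cite{COR24}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of.

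\subsection{Results}

We identify a partition of $V$ into $q$ labeled parts with a coloring $R\colon V\to[q]$, and write $R_i=R^{-1}(i)$ for its parts. The least energy compatible with the prescribed counts is
\[
H_*=\min_{\sigma\in\Omega_\brho}H(\sigma).
\]

\begin{definition}[The $\Sorted$ event \cite{COR24}]\label{def:sorted}
Let $\alpha>1$ and $\delta\in(0,1)$. A configuration $\sigma\in\Omega_\brho$ belongs to $\Sorted(\alpha,\delta)$ if some $R\colon V\to[q]$ satisfies both of the following.
\begin{enumerate}
\item For every $i\in[q]$, at most $\delta|R_i|$ vertices $x\in R_i$ have $\sigma(x)\ne i$.
\item $H(R)\le\alpha H_*$.
\end{enumerate}
\end{definition}

When $q=1$, the only configuration is sorted, so we assume from now on that $q\ge2$.

\begin{theorem}[Main]\label{thm:main}
Let $A$ be a cost matrix on $q$ colors, let $\brho$ be a density vector, and let $\alpha>1$ and $\delta\in(0,1)$. There are $\beta_0$ and $L_0$, depending only on $\alpha,\delta,\rho_{\min},q,A_{\min},A_{\max}$, such that for all $\beta\ge\beta_0$ and $L\ge L_0$,
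\[
\pi_{\Lambda^L,\beta,\brho}\big(\Sorted(\alpha,\delta)\big)
\;\ge\;1-e^{-\frac12(\alpha-1)\beta H_*}
\;\ge\;1-e^{-\frac13A_{\min}\sqrt{\rho_{\min}}\,(\alpha-1)\beta L}.
\]
\end{theorem}

This is Theorem~1 of \cite{COR24}, where the bound is written as $1-e^{-\Omega((\alpha-1)\beta L)}$ and $L_0$ is also allowed to depend on $\beta$.

\subsection{Proof techniques}

We keep the outer frame of \cite{COR24}. It compares configurations that have a given boundary with configurations that have a nearly optimal one, and then takes a union bound over boundaries. The boundaries are selected by \emph{bridging}, a method of Miracle, Randall, and Streib \cite{MRS11} that was developed further in \cite{CDGRR19,KOR22,COR24}. We prove the version that we need from scratch.

What changes is the comparison, which is the bulk of the original proof. We never compute the volume terms. We define them by a variational problem on the torus, and show that the same quantity appears in an upper bound and a lower bound. One consequence is that our argument, unlike a cluster expansion, gives no finer information about the individual phases.

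The ingredients are classical. The consequence of Shearer's inequality \cite{CGFS86} in Lemma~\ref{lem:optimal} is a finite form of the ``infimum rule'' of ergodic theory \cite{DFR16}. Shearer's inequality has also been combined with contour arguments, in a different way, by Peled and Spinka \cite{PS20}. Lemma~\ref{lem:pasting} modifies an optimal measure locally, as in the proof that equilibrium states are Gibbs states \cite{LR69}. Lemma~\ref{lem:concave} rests on the Shapley--Folkman argument \cite{Sta69}, which Aubin and Ekeland \cite{AE76} used to bound duality gaps. Its scheme of solving a linear program and subdividing the few fractional pieces appears in the work of Alon and Graur on necklace splitting \cite{AG20}. We have not seen these tools combined to study phase separation.

\section{Overview of the proof structure}

An \emph{outline} of a configuration $\sigma$ is a coloring $R$ that agrees with $\sigma$ along all boundaries of $R$ and at almost all other vertices. One can think of $R$ as $\sigma$ with its small defects erased. A configuration is sorted as soon as it has an outline of low energy.

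\medskip\noindent\textbf{Key probability bound.}
Let $\cE_R$ be the event that $R$ is an outline. For a small $\eps>0$, we find a number $\Phi$, independent of $R$, such that
\begin{equation}\label{eq:plan}
\log Z(\cE_R)\le\Phi-(1-\eps)\beta H(R)
\qquad\text{and}\qquad
\log Z(\Omega_\brho)\ge\Phi-(1+\eps)\beta H_*.
\end{equation}
The bulk term $\Phi$ cancels in the ratio, so $\cE_R$ is unlikely when $H(R)$ exceeds $H_*$ by a constant factor.

\medskip\noindent\textbf{Free energy without shape.}
Let $S(\bu)$ be the largest value of entropy minus $\beta$ times mean energy, per vertex, among random colorings of the torus with mean color densities $\bu$. A translation-invariant maximizer achieves at least $S(\bu)$ per vertex on \emph{every} subset of the torus, by Shearer's inequality. Conversely, no random coloring of a subset can do much better, since pasting it into the maximizer would improve the maximizer. The error comes from mismatches along the seam, and these are rare when $\bu$ is concentrated on the color of the seam. This gives the first half of \eqref{eq:plan}.

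\medskip\noindent\textbf{From average counts to exact counts.}
For the second half, we fill each color class of a minimum-energy configuration with one of these maximizers. The color counts are then correct on average. This is enough, because the logarithm of a fixed-magnetization partition function is concave in the counts, up to a small error.

\medskip\noindent\textbf{Bridging.}
Finally, we choose an outline for each configuration so that the number of chosen outlines of a given energy grows at an exponential rate independent of $\beta$. For large $\beta$, the bound \eqref{eq:plan} then survives a union bound.

\section{Preliminaries for the entropy method}

\paragraph{Notation.}
We abbreviate $a=A_{\min}$, $b=A_{\max}$, $\bn=(n_1,\dots,n_q)$, and $n_{\min}=\min_in_i$. Logarithms are natural unless a base is shown. A \emph{row} or \emph{column} is one of the cycles obtained by fixing the second or first coordinate. An edge is \emph{bichromatic} under $\sigma$ if its ends have different colors. The number $g(\sigma)$ of such edges is at most $H(\sigma)/a$.

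For $U\subseteq V$, let $\partial U$ be the set of edges that \emph{leave} $U$, meaning that they have exactly one end in $U$. We write $\sigma_U$ for the restriction of $\sigma$ to $U$, and $H_U(\sigma)$ for the total cost of the edges with both ends in $U$. A \emph{count vector} of $U$ is a vector of $q$ nonnegative integers with sum $|U|$. There are at most $(N+1)^q$ of them. The count vector that records how often a coloring $\sigma$ uses each color is $\bc(\sigma)$.

\paragraph{Choice of constants.}
We set
\[
\gamma=a\sqrt{\frac{\rho_{\min}}2},\qquad
\eps=\frac{\alpha-1}{6\alpha},\qquad
\eta=\min\Big\{\delta,\Big(\frac{\eps\gamma}{200qb}\Big)^2\Big\},\qquad
\kappa=\frac{\eta\rho_{\min}}2,\qquad
\lambda=\frac3\kappa\log(72q),
\]
and $\beta_0=\max\{1,\,2\lambda/(\eps\gamma)\}$. We take $L_0\ge4$ so large that every $L\ge L_0$ satisfies $\rho_{\min}N\ge2$, $\sqrt\eta\,L\ge1$, and
\begin{equation}\label{eq:L0}
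q\Big(\frac{16}\eta+4q(\log_2L+1)+1\Big)\log(N+1)\le\frac{\eps\gamma L}2.
\end{equation}
Throughout, $\beta\ge\beta_0$ and $L\ge L_0$. In particular $n_{\min}\ge\rho_{\min}N-1\ge\rho_{\min}N/2$.

\begin{lemma}[Minimal energy]\label{lem:Hstar}
We have $H_*\ge\gamma L$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Omega_\brho$ and $t=\sqrt{n_{\min}}\le L$. Suppose that fewer than $t$ rows and fewer than $t$ columns contain a bichromatic edge. Then some row and some column are monochromatic. Since every row meets every column, all monochromatic rows and columns have the same color. Any other color is confined to the intersections of the remaining rows and columns, so it appears fewer than $t^2=n_{\min}$ times. This is a contradiction, so $H(\sigma)\ge at\ge\gamma L$.
\end{proof}

\begin{definition}[Outline]\label{def:outline}
A coloring $R$ is an \emph{outline} of $\sigma\in\Omega_\brho$ if
\begin{enumerate}
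\item[(O1)] $\sigma$ and $R$ agree at both ends of every edge that is bichromatic under $R$, and
\item[(O2)] $\sigma$ and $R$ differ at no more than $\eta n_{\min}$ vertices.
\end{enumerate}
We denote by $\cE_R$ the set of $\sigma\in\Omega_\brho$ of which $R$ is an outline.
\end{definition}

By (O2), the number of vertices to which both $\sigma$ and $R$ give color $i$ is within $\eta n_{\min}$ of both $|R_i|$ and $n_i$. Hence, for $\sigma\in\cE_R$ and every $i\in[q]$,
\begin{equation}\label{eq:pure}
|\{x\in R_i:\sigma(x)=i\}|\ge(1-\eta)\max\{|R_i|,n_i\}.
\end{equation}
As $\eta\le\delta$, every outline has the first property in Definition~\ref{def:sorted}.

\paragraph{Entropy.}
We write $\Ent$ for Shannon entropy. It is concave in the distribution, subadditive, additive on independent variables, and obeys the chain rule. We also use two standard inequalities.
\begin{itemize}
\item \emph{Gibbs' variational principle} (see \cite{FV17}). If $\tau$ is a random element of a finite set $\cE$ and $W\colon\cE\to\R$, then
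\[
\Ent(\tau)-\beta\,\E W(\tau)\le\log\sum_{\sigma\in\cE}e^{-\beta W(\sigma)},
\]
with equality when the law of $\tau$ is proportional to $e^{-\beta W}$.
\item \emph{Shearer's inequality} \cite{CGFS86}. If $\tau$ is a random coloring of $V$ and every vertex lies in at least $t$ of the sets $U_1,\dots,U_r\subseteq V$, then $t\Ent(\tau)\le\sum_{s=1}^r\Ent(\tau_{U_s})$.
\end{itemize}
The \emph{free energy} of a random coloring $\tau$ on a set $U$ is
\[
F_U(\tau)=\Ent(\tau_U)-\beta\,\E H_U(\tau).
\]
With this sign convention, a larger free energy corresponds to a larger weight.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Free energy at given densities}

For a probability vector $\bu=(\bu(1),\dots,\bu(q))$, define
\[
S(\bu)=\frac1N\max\big\{F_V(\tau):\tau\text{ is a random coloring of $V$ with }\E\,\bc(\tau)=N\bu\big\}.
\]
The maximum exists because the admissible laws form a nonempty compact set, and $S(\bu)\le\log q$.

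\begin{lemma}[Optimal random colorings]\label{lem:optimal}
The function $S$ is concave. For each $\bu$ there is a random coloring $\tau^\bu$ of $V$ in which the color of every vertex has distribution $\bu$, and for which
\[
F_U(\tau^\bu)\ge|U|\,S(\bu)\qquad\text{for all }U\subseteq V.
\]
\end{lemma}

\begin{proof}
The quantity $F_V(\tau)$ is concave in the law of $\tau$, and $\E\,\bc(\tau)$ is linear in it. Mixing maximizers therefore shows that $S$ is concave. For the same reason, averaging the law of a maximizer over all translations of the torus gives a translation-invariant maximizer $\tau=\tau^\bu$. Its one-vertex marginals are all equal, so they equal $\bu$.

The $N$ translates of $U$ cover each vertex exactly $|U|$ times. By invariance and Shearer's inequality, $N\Ent(\tau_U)\ge|U|\Ent(\tau)$. Each edge lies inside at most $|U|$ of the translates, and costs are nonnegative, so $N\,\E H_U(\tau)\le|U|\,\E H(\tau)$. Together these give $F_U(\tau)\ge\frac{|U|}NF_V(\tau)=|U|\,S(\bu)$.
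\end{proof}

The next lemma is an approximate converse, for sets of arbitrary shape.

\begin{lemma}[Pasting]\label{lem:pasting}
Let $\sigma$ be a random coloring of a nonempty set $U\subseteq V$, and put $\bu=\E\,\bc(\sigma)/|U|$. Suppose that every vertex of $U$ with a neighbor outside $U$ always has color $i$. Then
\[
F_U(\sigma)\le|U|\,S(\bu)+\beta b\,(1-\bu(i))\,|\partial U|.
\]
\end{lemma}

\begin{proof}
Let $\tau$ equal $\sigma$ on $U$ and an independent copy of $\tau^\bu$ on $V\setminus U$. Then $\E\,\bc(\tau)=N\bu$. Each edge of $\partial U$ is bichromatic with probability $1-\bu(i)$. By the definition of $S$ and Lemma~\ref{lem:optimal},
\[
N S(\bu)\ge F_V(\tau)\ge F_U(\sigma)+(N-|U|)\,S(\bu)-\beta b\,(1-\bu(i))\,|\partial U|.\qedhere
\]
\end{proof}

\subsection{Bounding the weight of an outline}

\begin{definition}[Bulk term]\label{def:bulk}
Probability vectors $\bw_1,\dots,\bw_q$ are \emph{admissible} if $\sum_jn_j\bw_j=\bn$ and $\bw_j(j)\ge1-2\eta$ for every $j$. We set
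\[
\Phi=\sup\Big\{\sum_{j}n_jS(\bw_j):\bw_1,\dots,\bw_q\text{ are admissible}\Big\}.
\]
\end{definition}

The standard basis vectors are admissible, so $\Phi$ is finite.

\begin{lemma}[Upper bound]\label{lem:upper}
Every coloring $R$ satisfies $Z(\cE_R)\le\exp\{\Phi-(1-\eps)\beta H(R)\}$.
\end{lemma}

\begin{proof}
We may assume that $\cE_R$ is nonempty. Draw $\sigma$ from $\cE_R$ with probability proportional to $e^{-\beta H(\sigma)}$, so that $\log Z(\cE_R)=F_V(\sigma)$. By (O1), we always have $H(\sigma)=H(R)+\sum_iH_{R_i}(\sigma)$. Subadditivity of entropy then gives
\[
\log Z(\cE_R)\le\sum_iF_{R_i}(\sigma)-\beta H(R).
\]
Let $m_{ij}$ be the expected number of vertices of $R_i$ to which $\sigma$ gives color $j$. Then
\[
\sum_jm_{ij}=|R_i|,\qquad\sum_im_{ij}=n_j,\qquad m_{ii}\ge(1-\eta)\max\{|R_i|,n_i\}>0,
\]
where the inequality is the average of \eqref{eq:pure}. Put $\bu_i(j)=m_{ij}/|R_i|$. By (O1), Lemma~\ref{lem:pasting} applies to each $R_i$, and $1-\bu_i(i)\le\eta$. Since $\sum_i|\partial R_i|=2g(R)\le2H(R)/a$ and $2b\eta/a\le\eps$, we obtain
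\[
\log Z(\cE_R)\le\sum_i|R_i|\,S(\bu_i)-(1-\eps)\beta H(R).
\]

It remains to bound the last sum by $\Phi$. Consider the convex combinations $\bw_j=\sum_i(m_{ij}/n_j)\,\bu_i$. They are admissible, because
\[
\sum_jn_j\bw_j=\sum_i|R_i|\,\bu_i=\bn
\qquad\text{and}\qquad
\bw_j(j)\ge\frac{m_{jj}}{n_j}\,\bu_j(j)\ge(1-\eta)^2\ge1-2\eta.
\]
Concavity of $S$ now gives $\sum_i|R_i|\,S(\bu_i)=\sum_{i,j}m_{ij}S(\bu_i)\le\sum_jn_jS(\bw_j)\le\Phi$.
\end{proof}

\subsection{Approximate concavity in the magnetization}

A \emph{box} is a product of two nonempty intervals of $\{0,\dots,L-1\}$, and its \emph{width} is the larger of their sizes. At most $8\ell$ edges leave a box of width at most $\ell$: at most $\ell$ in each of the four axis directions, and at most $2\ell$ in each of the two diagonal directions.

The following lemma concerns a system of boxes that interact only through their total color counts.

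\begin{lemma}[Approximate concavity]\label{lem:concave}
Let $\ell=2^k$ for an integer $k\ge0$, and let $U$ be a union of $K$ disjoint boxes of width at most $\ell$. For each of these boxes $B$, let $W_B\colon[q]^B\to\R$ satisfy $H_B\le W_B\le H_B+8b\ell$. For a count vector $\bm$ of $U$, define
\[
f(\bm)=\log\sum_{\sigma\in[q]^U:\ \bc(\sigma)=\bm}\exp\Big\{-\beta\sum_BW_B(\sigma_B)\Big\}.
\]
If $\bM$ is a random count vector of $U$ and $\E\bM$ has integer entries, then
\[
\E f(\bM)-f(\E\bM)\le32q\beta b\ell+q\big(K+4q(k+1)\big)\log(N+1).
\]
\end{lemma}

\begin{proof}
We use induction on $k$, after reducing to the case of at most $q$ boxes. Let $f_B$ be defined like $f$, but for the single box $B$. Then
\begin{equation}\label{eq:convolution}
e^{f(\bm)}=\sum_{(\bm_B):\ \sum_B\bm_B=\bm}\ \prod_Be^{f_B(\bm_B)},
\end{equation}
where $\bm_B$ ranges over the count vectors of $B$. There are at most $(N+1)^{qK}$ terms. By picking a largest term for each value of $\bM$, we find random count vectors $\bM_B$ such that
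\begin{equation}\label{eq:split}
\sum_B\E\bM_B=\E\bM
\qquad\text{and}\qquad
\E f(\bM)\le\sum_B\E f_B(\bM_B)+qK\log(N+1).
\end{equation}

Now vary the laws of the $\bM_B$ so as to maximize $\sum_B\E f_B(\bM_B)$ subject to $\sum_B\E\bM_B=\E\bM$. This preserves \eqref{eq:split}. The maximization is a feasible, bounded linear program in the nonnegative variables $\Pr(\bM_B=\bm_B)$. It has $K+q$ equality constraints: one normalization for each box and one mean for each color. An optimal vertex therefore has at most $K+q$ nonzero variables. Each box accounts for at least one of them, so $\bM_B$ is constant for all but at most $q$ boxes, which we call \emph{exceptional}.

Let $f'$ be defined like $f$, but for the exceptional boxes only. Take their vectors $\bM_B$ to be independent, and let $\bM'$ be their sum. The mean of $\bM'$ has integer entries, since it is $\E\bM$ minus the constant vectors $\bM_B$. Let $C$ be the sum of $f_B(\bM_B)$ over the boxes that are not exceptional. Discarding terms in sums of the form \eqref{eq:convolution} gives
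\[
\sum_B\E f_B(\bM_B)\le C+\E f'(\bM')
\qquad\text{and}\qquad
f(\E\bM)\ge C+f'(\E\bM').
\]
In view of \eqref{eq:split}, it suffices to prove that
\begin{equation}\label{eq:exceptional}
\E f'(\bM')-f'(\E\bM')\le32q\beta b\ell+4q^2(k+1)\log(N+1).
\end{equation}

If $k=0$, the exceptional boxes are at most $q$ single vertices. Then $-8q\beta b\le f'\le q\log q$, and \eqref{eq:exceptional} follows.

If $k\ge1$, cut each exceptional box $B$ into at most four boxes $D$ of width at most $\ell/2$. At most $4\ell$ edges leave each $D$, so at most $8\ell$ edges join two different pieces of $B$. Hence
\[
0\le W_B-\sum_{D\subseteq B}H_D\le16b\ell.
\]
Let $f''$ be defined like $f$, but for the at most $4q$ boxes $D$ with energies $H_D$. Then $0\le f''-f'\le16q\beta b\ell$. The induction hypothesis, applied to $f''$ and $\bM'$, bounds the left side of \eqref{eq:exceptional} by
\[
16q\beta b\ell+32q\beta b\,\frac\ell2+q(4q+4qk)\log(N+1),
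\]
which equals the right side.
\end{proof}

\subsection{Bounding the fixed-magnetization partition function}

We apply Lemma~\ref{lem:concave} to boxes of width about $\sqrt\eta\,L$. This makes the error in that lemma small. The number of edges between boxes is then of order $L/\sqrt\eta$, but removing the interaction across such an edge will cost only $O(\eta)$ on average.

\begin{lemma}[Lower bound]\label{lem:lower}
We have $Z(\Omega_\brho)\ge\exp\{\Phi-(1+\eps)\beta H_*\}$.
\end{lemma}

\begin{proof}
Let $\bw_1,\dots,\bw_q$ be admissible. Let $\sigma_*\in\Omega_\brho$ have energy $H_*$, and let $U_1,\dots,U_q$ be its color classes, so that $|U_j|=n_j$. Define a random coloring $\tau$ by using $\tau^{\bw_j}$ on $U_j$, independently for different $j$. Then $\E\,\bc(\tau)=\bn$, and $\Pr(\tau(x)\ne\sigma_*(x))\le2\eta$ at every vertex $x$. By independence and Lemma~\ref{lem:optimal},
\begin{equation}\label{eq:trial}
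\Ent(\tau)-\beta\sum_j\E H_{U_j}(\tau)\ge\sum_jn_jS(\bw_j).
\end{equation}

Choose $\ell=2^k$ with $\sqrt\eta\,L/2<\ell\le\sqrt\eta\,L$. Partition $V$ into $K=\lceil L/\ell\rceil^2\le4L^2/\ell^2\le16/\eta$ boxes of width at most $\ell$. Call an edge \emph{cut} if it joins two different boxes. There are at most $4K\ell\le32L/\sqrt\eta$ cut edges.

For every coloring $\sigma$ and every edge $xy$,
\begin{equation}\label{eq:decouple}
A(\sigma(x),\sigma(y))\le A(\sigma_*(x),\sigma_*(y))+b\,\mathbf 1\{\sigma(x)\ne\sigma_*(x)\}+b\,\mathbf 1\{\sigma(y)\ne\sigma_*(y)\}.
\end{equation}
Let $W(\sigma)$ be obtained from $H(\sigma)$ by replacing the cost of each cut edge with the right side of \eqref{eq:decouple}. Then $W\ge H$. Moreover, $W$ is a constant plus a sum of functions $W_B$ of the separate boxes, and $H_B\le W_B\le H_B+8b\ell$. So Lemma~\ref{lem:concave}, whose conclusion is unaffected by the constant, applies to
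\[
f(\bm)=\log\sum_{\sigma\in[q]^V:\ \bc(\sigma)=\bm}e^{-\beta W(\sigma)}.
\]
We use the chain rule, then Gibbs' principle conditionally on $\bc(\tau)$, and then Lemma~\ref{lem:concave} with \eqref{eq:L0}. Since $f(\bn)\le\log Z(\Omega_\brho)$, this gives
\begin{align}
\Ent(\tau)-\beta\,\E W(\tau)
&\le\Ent(\bc(\tau))+\E f(\bc(\tau))\notag\\
&\le q\log(N+1)+f(\bn)+32q\beta b\ell+q\big(K+4q(k+1)\big)\log(N+1)\notag\\
&\le\log Z(\Omega_\brho)+32q\beta b\sqrt\eta\,L+\eps\gamma L/2.\label{eq:exact}
\end{align}

Next we estimate $\E W(\tau)$. If an edge $xy$ is cut or is bichromatic under $\sigma_*$, then by \eqref{eq:decouple} it contributes at most $A(\sigma_*(x),\sigma_*(y))+4b\eta$. Every other edge lies inside some $U_j$ and keeps its original cost. Therefore
\begin{equation}\label{eq:energy}
\E W(\tau)\le\sum_j\E H_{U_j}(\tau)+H_*+4b\eta\Big(\frac{H_*}a+\frac{32L}{\sqrt\eta}\Big).
\end{equation}

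We combine \eqref{eq:trial}, \eqref{eq:exact}, and \eqref{eq:energy}, and use $L\le H_*/\gamma$ from Lemma~\ref{lem:Hstar}, together with $\gamma\le a$, $\eta\le1$, and $\beta\ge1$. The result is
\[
\log Z(\Omega_\brho)\ge\sum_jn_jS(\bw_j)-\beta H_*\Big(1+\frac{(132+32q)\,b\sqrt\eta}\gamma+\frac\eps2\Big).
\]
As $132+32q\le100q$, our choice of $\eta$ makes the last factor at most $1+\eps$. Taking the supremum over admissible vectors completes the proof.
\end{proof}

\subsection{Bridging}

Both halves of \eqref{eq:plan} are now proved. It remains to find a small family of outlines. The first step is to check that the boundaries of a coloring outside a suitable connected set can be erased consistently.

\begin{lemma}[Erasing contours]\label{lem:erase}
Let $\sigma$ be a coloring, and let $X\subseteq V$ be a connected set that contains row $0$ and column $0$. Suppose that no edge leaving $X$ is bichromatic under $\sigma$. Then there is a unique coloring $R$ that agrees with $\sigma$ on $X$ and whose bichromatic edges all have both ends in $X$.
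\end{lemma}

\begin{proof}
Let $\be_1,\dots,\be_q$ be the standard basis of $\Z^q$. For adjacent $x$ and $y$, put $\omega(x,y)=\be_{\sigma(y)}-\be_{\sigma(x)}$ if $x,y\in X$, and $\omega(x,y)=0$ otherwise. If a triangular face has a bichromatic edge, then it has at least two, so its vertices are all inside $X$ or all outside $X$. It follows that $\omega$ sums to zero around every face. It also sums to zero around row $0$ and around column $0$, which lie in $X$. Every closed walk on the torus is an integer combination of these cycles, so $\omega(x,y)=\varphi(y)-\varphi(x)$ for some $\varphi\colon V\to\Z^q$.

Since $X$ is connected, we can add a constant to $\varphi$ so that $\varphi(x)=\be_{\sigma(x)}$ on $X$. From any vertex outside $X$, follow a path until it first meets $X$. The function $\varphi$ is constant along this path, so all its values are basis vectors, and we define $R$ by $\varphi(x)=\be_{R(x)}$. Any coloring with the stated properties is constant along the same paths, which proves uniqueness.
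\end{proof}

\begin{lemma}[A small family of outlines]\label{lem:bridge}
There is a family $\cR$ of colorings that contains an outline of every $\sigma\in\Omega_\brho$ and satisfies
\[
\sum_{R\in\cR}e^{-\lambda(g(R)+L)}\le1.
\]
\end{lemma}

\begin{proof}
Fix $\sigma\in\Omega_\brho$. For a set $Y$ of rows that includes row $0$, let $X_Y$ consist of column $0$, the rows in $Y$, and all vertices reachable from them by paths of bichromatic edges. Lemma~\ref{lem:erase} applies to $X_Y$ and gives a coloring $R^Y$. Its bichromatic edges are exactly those of $\sigma$ inside $X_Y$. Choose $Y$ to maximize
\[
g(R^Y)-\kappa L|Y|,
\]
and write $R=R^Y$ and $X=X_Y$. Property (O1) holds by construction.

For (O2), note that $R=\sigma$ on the rows in $Y$. Consider any other row, and let $R'$ be the coloring obtained by adding that row to $Y$. Then $R'=\sigma$ on the new row and on $X$, and every edge that is bichromatic under $R$ is bichromatic under $R'$. Suppose that $R(v)\ne\sigma(v)$ at a vertex $v$ of the new row. In the column of $v$, the colorings $R$ and $R'$ agree at row $0$ and differ at $v$. So this column has an edge $xy$ with $R(x)=R'(x)$ and $R(y)\ne R'(y)$. Here $y\notin X$, so the edge is not bichromatic under $R$, and therefore it is bichromatic under $R'$. Different vertices $v$ give different edges. The number of such $v$ is thus at most $g(R')-g(R)$, which is at most $\kappa L$ by the choice of $Y$. Summing over rows, $R$ and $\sigma$ differ at no more than $\kappa N\le\eta n_{\min}$ vertices. Hence $R$ is an outline of $\sigma$.

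Comparing $Y$ with the set that consists of row $0$ alone gives $\kappa L(|Y|-1)\le g(R)$, and so
\begin{equation}\label{eq:size}
|X|\le(|Y|+1)L+2g(R)\le2L+\Big(2+\frac1\kappa\Big)g(R)\le\frac3\kappa\big(g(R)+L\big).
\end{equation}
Let $\cR$ be the family of all colorings $R$ produced in this way, and fix one associated set $X$ for each of them. By the uniqueness in Lemma~\ref{lem:erase}, the pair $(X,R_X)$ determines $R$. A connected set of $s$ vertices that contains the origin is the range of a walk of length $2(s-1)$ from the origin, which traverses a spanning tree. There are therefore at most $(36q)^s$ pairs with $|X|=s$. By \eqref{eq:size} and the definition of $\lambda$,
\[
\sum_{R\in\cR}e^{-\lambda(g(R)+L)}\le\sum_{s\ge1}(36q)^s(72q)^{-s}=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma\in\Omega_\brho$ is not in $\Sorted(\alpha,\delta)$, and let $R\in\cR$ be an outline of $\sigma$. By \eqref{eq:pure}, $R$ has the first property in Definition~\ref{def:sorted}, so $H(R)>\alpha H_*$.

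For any $R$ with $H(R)>\alpha H_*$, Lemma~\ref{lem:Hstar} and the choice of $\beta_0$ give
\[
\lambda\big(g(R)+L\big)\le\lambda\Big(\frac{H(R)}a+\frac{H_*}\gamma\Big)\le\frac{2\lambda}\gamma H(R)\le\eps\beta H(R).
\]
Also, $(1-2\eps)\alpha-(1+\eps)\ge\alpha-1-3\alpha\eps=(\alpha-1)/2$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\begin{align*}
\pi_{\Lambda^L,\beta,\brho}(\cE_R)=\frac{Z(\cE_R)}{Z(\Omega_\brho)}
&\le e^{-(1-\eps)\beta H(R)+(1+\eps)\beta H_*}\\
&\le e^{-\lambda(g(R)+L)}\,e^{-(1-2\eps)\beta H(R)+(1+\eps)\beta H_*}
\le e^{-\lambda(g(R)+L)}\,e^{-\frac12(\alpha-1)\beta H_*}.
\end{align*}
Summing over all such $R\in\cR$ with Lemma~\ref{lem:bridge} proves the first inequality of the theorem. The second follows from Lemma~\ref{lem:Hstar}, since $\gamma/2\ge a\sqrt{\rho_{\min}}/3$.
\end{proof}

\begin{thebibliography}{CDGRR19}

\bibitem[AE76]{AE76}
J.-P. Aubin and I. Ekeland.
Estimates of the duality gap in nonconvex optimization.
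\emph{Mathematics of Operations Research}, 1:225--245, 1976.

\bibitem[AG20]{AG20}
N. Alon and A. Graur.
Efficient splitting of measures and necklaces.
arXiv:2006.16613, 2020.

\bibitem[BIV00]{BIV00}
T. Bodineau, D. Ioffe, and Y. Velenik.
Rigorous probabilistic analysis of equilibrium crystal shapes.
\emph{Journal of Mathematical Physics}, 41:1033--1098, 2000.

\bibitem[CDGRR19]{CDGRR19}
S. Cannon, J.~J. Daymude, C. G\"okmen, D. Randall, and A.~W. Richa.
A local stochastic algorithm for separation in heterogeneous self-organizing particle systems.
In \emph{APPROX/RANDOM}, 2019. arXiv:1805.04599.

\bibitem[CDRR16]{CDRR16}
S. Cannon, J.~J. Daymude, D. Randall, and A.~W. Richa.
A Markov chain algorithm for compression in self-organizing particle systems.
In \emph{PODC}, 2016.

\bibitem[CGFS86]{CGFS86}
F.~R.~K. Chung, R.~L. Graham, P. Frankl, and J.~B. Shearer.
Some intersection theorems for ordered sets and graphs.
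\emph{Journal of Combinatorial Theory, Series A}, 43:23--37, 1986.

\bibitem[COR24]{COR24}
J. Calvert, S. Oh, and D. Randall.
The geometry of fixed-magnetization spin systems at low temperature.
arXiv:2411.03643, 2024.

\bibitem[DFR16]{DFR16}
T. Downarowicz, B. Frej, and P.-P. Romagnoli.
Shearer's inequality and infimum rule for Shannon entropy and topological entropy.
In \emph{Dynamics and Numbers}, Contemporary Mathematics 669. American Mathematical Society, 2016.

\bibitem[DKS92]{DKS92}
R. Dobrushin, R. Koteck\'y, and S. Shlosman.
\emph{Wulff Construction: A Global Shape from Local Interaction}.
American Mathematical Society, 1992.

\bibitem[FV17]{FV17}
S. Friedli and Y. Velenik.
\emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}.
Cambridge University Press, 2017.

\bibitem[GG92]{GG92}
F. Graner and J.~A. Glazier.
Simulation of biological cell sorting using a two-dimensional extended Potts model.
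\emph{Physical Review Letters}, 69:2013--2016, 1992.

\bibitem[KOR22]{KOR22}
H. Kedia, S. Oh, and D. Randall.
Local stochastic algorithms for alignment in self-organizing particle systems.
arXiv:2207.07956, 2022.

\bibitem[LR69]{LR69}
O.~E. Lanford and D. Ruelle.
Observables at infinity and states with short range correlations in statistical mechanics.
\emph{Communications in Mathematical Physics}, 13:194--215, 1969.

\bibitem[MRS11]{MRS11}
S. Miracle, D. Randall, and A.~P. Streib.
Clustering in interfering binary mixtures.
In \emph{APPROX/RANDOM}, 2011.

\bibitem[MS67]{MS67}
R.~A. Minlos and Ya.~G. Sinai.
The phenomenon of ``phase separation'' at low temperatures in some lattice models of a gas. I.
\emph{Mathematics of the USSR-Sbornik}, 2:335--395, 1967.

\bibitem[PS20]{PS20}
R. Peled and Y. Spinka.
Long-range order in discrete spin systems.
arXiv:2010.03177, 2020.

\bibitem[PS75]{PS75}
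S.~A. Pirogov and Ya.~G. Sinai.
Phase diagrams of classical lattice systems.
\emph{Teoreticheskaya i Matematicheskaya Fizika}, 25:358--369, 1975.

\bibitem[Sta69]{Sta69}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
\emph{Econometrica}, 37:25--38, 1969.

\end{thebibliography}

\end{document}
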